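\documentclass{article}

\usepackage{amsmath, amssymb, enumerate, amsthm}

\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ent}{\mathrm{Ent}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{convention}{Convention}

\title{Inert algebras and the unique factorization property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite algebra is called inert if it is abelian and its term operations depend on a bounded number of variables. We show that inert algebras are the only obstruction to unique direct factorization among finite algebras of finite signature with a one-element subalgebra. With no further hypothesis, direct decompositions have isomorphic refinements up to inert factors, and the isomorphism types modulo inert factors form a free commutative monoid. Consequently, a class closed under finite products and subalgebras has unique factorization if and only if its indecomposable inert members are prime. Conversely, unique factorization fails in the variety generated by any pointed inert algebra, unless that variety is equivalent to a power of the category of pointed sets. We also show that every finite semigroup with $S^2=S$, in particular every finite regular semigroup, has unique factorization, and we determine all pseudovarieties of semigroups with this property.
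\end{abstract}

\section{Introduction}

A finite algebra has \emph{unique factorization} if any two of its decompositions into directly indecomposable algebras have the same factors, up to order and isomorphism. Proving theorems of this kind is a principal purpose of the refinement properties of \cite{CJT64}. The strongest of these, the strict refinement property, was shown in \cite{Hoe20} to be a form of coextensivity, and to hold for centerless objects with global support in exact Mal'tsev categories (see \cite{Wil90} for varieties of centerless algebras). In the presence of a center, the classical results concern algebras with a one-element subalgebra, and each needs a further hypothesis. This is permutability of congruences in the Birkhoff--Ore theorem, modularity of the congruence lattice in the theorem of J\'onsson \cite{Jon66}, and an operation with $x+0=x=0+x$ in the theorem of J\'onsson and Tarski \cite{JT47}. Further refinement theorems were obtained by McKenzie \cite{McK71,McK72}. On the other hand, unique factorization fails for finite unary algebras and for finite commutative semigroups. We refer to Chapter~5 of \cite{MMT87} for an account of the subject. The aim of this paper is to prove a unique factorization theorem which needs no further hypothesis, and which identifies the algebras responsible for all such failures.

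\subsection{The notion of an inert algebra}

Recall that an algebra is \emph{abelian} if for every term $t(\bar x,\bar y)$ the kernel of the map $t(-,\bar c)$ is independent of the tuple $\bar c$. It has \emph{bounded essential arity} if there is a number $n$ such that each of its term operations depends on at most $n$ variables.

\begin{definition}
A finite algebra is \emph{inert} if it is abelian and has bounded essential arity.
\end{definition}

Finite unary algebras, null semigroups and rectangular bands are inert. No non-trivial group, module, monoid or lattice is inert. Subalgebras and finite products of inert algebras are inert, and inertness is unaffected by naming constants.

\begin{convention}
Signatures are finite. Except when we speak of a whole variety, ``algebra'' means ``finite algebra with a one-element subalgebra''. An algebra is \emph{pointed} if such a subalgebra $\{0\}$ has been chosen and $0$ has been added to the signature. Choosing a base point in a product makes all of its direct decompositions pointed. A \emph{class} of algebras is always assumed to be closed under isomorphisms, finite products, and those subalgebras which have a one-element subalgebra. It has unique factorization if all of its members do. We say that $A$ \emph{divides} $B$ if $B\cong A\times C$ for some $C$.
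\end{convention}

Given a class $\K$, write $A\sim B$ if $A\times N\cong B\times N'$ for some inert $N,N'\in\K$. Our main result (Theorem~\ref{thm-main}) applies in particular to the class of all algebras of a given signature.

\begin{theorem*}
For every class $\K$, the monoid $\K/{\sim}$ under direct product is a free commutative monoid.
\end{theorem*}

The proof has three steps. We first map a pointed algebra into a finite monoid, compatibly with all of its direct decompositions, so that the fibre through $0$ is inert. We then prove an independence theorem for random elements of a finite monoid with two direct decompositions. Finally we apply it to a random homomorphism into the algebra, and convert the resulting numerical identities into isomorphisms by means of the following result.

\begin{theorem*}[Lov\'asz \cite{Lov67}]
Finite structures $A,B$ of the same finite signature are isomorphic if $|\Hom(T,A)|=|\Hom(T,B)|$ for every finite structure $T$ of that signature. Consequently, if $C$ is finite and has a one-element substructure on which all basic relations hold, then $A\times C\cong B\times C$ implies $A\cong B$.
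\end{theorem*}

In Section~\ref{sec-characterization} we deduce a necessary and sufficient condition for a class to have unique factorization, and we show that a surjective commutative binary operation suffices for a single algebra. Section~\ref{sec-semigroups} treats semigroups. In Section~\ref{sec-inert} we show that pointed inert algebras always lead to a failure of unique factorization, except when they are essentially tuples of pointed sets.

\section{The core of a pointed algebra}

We will use a standard consequence of Ramsey's theorem: every sufficiently long product in a finite semigroup contains two adjacent blocks of factors whose products are the same idempotent. The following proposition is close to the description of finite algebras of bounded essential arity by Kearnes and Kiss \cite{KK99}. We give a direct proof of the form that we need.

\begin{proposition}\label{prop-twins}
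A pointed algebra $X$ of bounded essential arity satisfies the following condition.
\begin{itemize}
\item[(T)] If $t(x,\bar y)$ is a term such that the map $e=t(-,\bar 0)$ is idempotent on $X$, then $e\,t(ex,\bar y)=ex$ holds in $X$.
\end{itemize}
Conversely, an abelian pointed algebra which satisfies \textup{(T)} is inert.
\end{proposition}

\begin{proof}
Put $s(x,\bar y)=e\,t(ex,\bar y)$, so that $s(x,\bar 0)=ex$. If $s$ depends on $\bar y$, then $s(\cdots s(s(x,\bar y_1),\bar y_2)\cdots,\bar y_n)$ depends on each $\bar y_i$, as is seen by setting the other tuples equal to $\bar 0$. This proves the first statement.

For the converse, let $r\geqslant 2$ bound the arities of the basic operations, and suppose that a term $t$ depends on more than $r^n$ variables, with $n$ large. We may assume that no variable occurs twice in $t$. Descend from the root of $t$, always passing to an immediate subterm containing the most essential variables of $t$. The number of these variables drops at least $n$ times, so that
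\[
t=t_1(t_2(\cdots t_n(s,\bar y_n)\cdots,\bar y_2),\bar y_1),
\]
where $s$ is a subterm and each $\bar y_i$ contains an essential variable of $t$. Put $u_i=t_i(-,\bar 0)$. There are $i<j<k$ such that $u_{i+1}\cdots u_j=u_{j+1}\cdots u_k=e$ is idempotent. Let $t'(x,\bar y)$ be the composite of $t_{j+1},\dots,t_k$, so that $t'(-,\bar 0)=e$. When all variables outside $\bar y_k$ are set equal to $0$, the value of $t$ has the form $u_1\cdots u_i\,e\,t'(0,\bar y)$, which is $0$ by (T). Since $X$ is abelian, $t$ is then constant in $\bar y_k$ for all values of the other variables, a contradiction.
\end{proof}

Let $X$ be a pointed algebra. For a term $t(\bar x,\bar y)$ with $\bar x$ of length $n$, let $\kappa_t(\bar c)$ be the kernel of $t(-,\bar c):X^n\rightarrow X$. For a term $t(x,\bar y)$ such that $e=t(-,\bar 0)$ is idempotent on $X$, let
\[
\tau_t(\bar c):eX\longrightarrow eX,\qquad x\longmapsto e\,t(x,\bar c).
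\]
Note that $\tau_t(\bar 0)$ is the identity.

\begin{definition}
A \emph{label} of $X$ is a map with domain $X$ obtained from some $\kappa_t$ or $\tau_t$ by fixing all arguments but one. We write $\sigma_X$ for the intersection of the kernels of all labels. The \emph{core} $X_0$ of $X$ is the $\sigma_X$-class of $0$.
\end{definition}

The \emph{decomposition operation} associated with a direct decomposition $X=A\times B$ is the homomorphism $F:X\times X\rightarrow X$ given by $F((a,b),(a',b'))=(a,b')$.

\begin{proposition}\label{prop-core}
Let $X,A,B$ be pointed algebras.
\begin{enumerate}[(i)]
\item $\sigma_X$ is a congruence, and $\sigma_{A\times B}=\sigma_A\times\sigma_B$.
\item $X_0$ is an inert subalgebra, and $X_0=X$ if and only if $X$ is inert.
\item There are a finite monoid $M$ and a map $\lambda:X\rightarrow M$ with kernel $\sigma_X$, such that for every decomposition operation $F$ on $X$ there is a decomposition operation on $M$, also denoted by $F$, with $\lambda F(x,y)=F(\lambda x,\lambda y)$.
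\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $u=t(-,\bar 0)$ is idempotent on a subalgebra $Y$ of $X$. Choose $n\geqslant 2$ such that $u^n$ is idempotent on $X$, and put $t'=u^{n-1}t$. Then $\tau_{t'}$ is defined for $X$, and $\tau_{t'}=\tau_t$ for $Y$. Thus, in dealing with $Y$, it suffices to use terms for which $\tau_t$ is defined on $X$.

(i) Substituting a basic operation for one of the variables $\bar y$ does not change $t(-,\bar 0)$. Hence the composite of a label with a basic translation is a label, and $\sigma_X$ is a congruence. The second statement follows from the preceding paragraph, since $\kappa_t$ and $\tau_t$ are computed factor by factor in a product.

(ii) Changing one argument at a time, we see that $\kappa_t$ and $\tau_t$ are constant on tuples from $X_0$. So $X_0$ is abelian and satisfies (T), and is therefore inert. If $X$ is inert, then all labels are constant by Proposition~\ref{prop-twins}.

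(iii) Let $\ell$ be one of the maps $\kappa_t,\tau_t$. For $\ell=\kappa_t$, let $M_\ell(X)$ be the lattice of equivalence relations generated by the values of $\ell$, regarded as a monoid under intersection. For $\ell=\tau_t$, let $M_\ell(X)$ be the monoid of maps generated by the values of $\ell$. If $X=A\times B$, then the values of $\ell$ on $X$ are all the products $\ell(\bar a)\times\ell(\bar b)$, and it follows that $M_\ell(X)\cong M_\ell(A)\times M_\ell(B)$. In the first case this is because meets and joins of product relations are computed factor by factor, and lattice terms are idempotent. In the second case it is because $\ell(\bar 0)$ is the identity. Thus $\ell$ carries $F$ to a decomposition operation on $M_\ell(X)$. Since $F(c,c)=c$, so does every label obtained from $\ell$. Now choose finitely many labels whose kernels intersect in $\sigma_X$, and let $M$ be the product of the corresponding monoids.
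\end{proof}

\section{Independence in finite monoids}

Throughout this section, $M$ is a finite monoid with two decomposition operations $F$ and $G$. We write $M$ additively, although it need not be commutative. Put
\[
fx=F(x,0),\quad f'x=F(0,x),\quad gx=G(x,0),\quad g'x=G(0,x).
\]
Then $F(x,y)=fx+f'y=f'y+fx$, and similarly for $G$. Let $Z$ be the group of central invertible elements of $M$. It is mapped into itself by $f,f',g,g'$. The next lemma and proposition are a version of the classical argument of Fitting, as used in \cite{JT47}. It is important here that the resulting decomposition is given by a term in $F$ and $G$.

\begin{lemma}\label{lem-cross}
Let $\{p,p'\}=\{f,f'\}$ and $\{q,q'\}=\{g,g'\}$. Then $pqp'$ and $qpq'$ take their values in $Z$, and $pqp'x+pq'p'x=0$.
\end{lemma}

\begin{proof}
The equation holds because $pp'x=0$. For any $y$, the element $qp'x$ commutes with $qpy$ and with $q'py$, hence with $py$. Applying $p$, we see that $pqp'x$ commutes with $py$. It also commutes with $p'y$, so it is central, and it is invertible by the equation. The statement about $qpq'$ is symmetric.
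\end{proof}

\begin{proposition}\label{prop-fitting}
There is a binary term $H$ in $F$ and $G$ with the following properties.
\begin{enumerate}[(i)]
\item $H$ is a decomposition operation on $M$, and the endomorphisms $x^+=H(x,0)$ and $x^-=H(0,x)$ commute with $f,f',g,g'$.
\item $x^+$ is determined by each of the pairs $(fx^+,g'x^+)$ and $(f'x^+,gx^+)$, and $x^-$ is determined by each of $(fx^-,gx^-)$ and $(f'x^-,g'x^-)$.
\item Whenever $F$ and $G$ are interpreted as projections on a set, $H$ agrees with the term $K(x,y)=F(G(x,y),G(y,x))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the term
\[
W(x,y)=F\bigl(G(F(x,y),y),\,G(y,F(y,x))\bigr).
\]
It defines a homomorphism $M\times M\rightarrow M$, and Lemma~\ref{lem-cross} gives $W(x,y)=zx+wy$, where
\[
z=fgf+f'g'f',\qquad w=fg'f+f'gf'.
\]
Clearly $z$ commutes with $f$ and $f'$. For $a\in fM$, both $g'fga$ and $g'f'g'a$ are inverse to $g'f'ga\in Z$. Hence
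\[
za=gfga+g'fga=gfga+g'f'g'a.
\]
By symmetry $z$ also agrees with $gfg+g'f'g'$ on $f'M$, so these endomorphisms are equal. Thus $z$ commutes with $g$ and $g'$, and hence with $w$. Moreover, $zw$ agrees with $f(gfg')$ on $fM$ and with $f'(g'f'g)$ on $f'M$, so it takes its values in $Z$.

Choose $m\geqslant 1$ such that $z^m$ is idempotent, and let $n=m|Z|$. Let $H$ be the $n$-fold iterate $W(\cdots W(W(x,y),y)\cdots,y)$. Then $H(x,y)=z^mx+vy$, where
\[
v=z^{n-1}w+\dots+zw+w.
\]
Since $H$ is a homomorphism with $H(x,x)=x$, the images of $z^m$ and $v$ commute, and $z^mx+vx=x$. The element $z^mvx$ is $|Z|$ times the element $\sum_{j<m}z^{m+j}wx$ of $Z$, so $vz^m=z^mv=0$. Thus $M$ is the direct product of $z^mM$ and $vM=\{x\mid z^mx=0\}$. Both are preserved by $f,f',g,g'$, which proves (i).

The map $z$ is injective on $z^mM$. The map $w$ is injective on $vM$, since there $x=vx$ is a function of $wx$. For every $x$ we have
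\[
f'g'x=f'g'fx+zf'x,\qquad f'gx=f'gfx+wf'x,
\]
where the first summands lie in $Z$ and are determined by $fx$. So $(fx,g'x)$ determines $zf'x$, and $(fx,gx)$ determines $wf'x$. This gives two of the statements in (ii). The other two follow by exchanging primed and unprimed letters, which fixes $z$ and $w$.

Finally, $W$, $H$ and $K$ are all the first projection when $F$ and $G$ are the same projection, and the second projection when they are different projections.
\end{proof}

Properties (i)--(iii) are inherited by finite powers of $M$. The following proposition is a theorem of Kac--Bernstein type, and its first step is the finite-difference method familiar from such theorems on abelian groups (see \cite{Fel08}).

\begin{proposition}\label{prop-independence}
Let $H$ be any term with properties \textup{(i)--(iii)} above. Let $\xi$ be a random element of $M$ such that $f\xi,f'\xi$ are independent and $g\xi,g'\xi$ are independent. Then $\xi^+$ and $\xi^-$ are independent. Moreover, if $\Pr(\xi=o)>0$ and we write $[p]^\pm=\Pr(p\xi^\pm=po^\pm)$, then
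\[
[f]^+=[g]^+,\qquad [f']^+=[g']^+,\qquad [f]^-=[g']^-,\qquad [f']^-=[g]^-.
\]
\end{proposition}

\begin{proof}
Let $\mu$ be the distribution of $\xi$, and $S$ its support. By hypothesis,
\begin{equation}\label{eq-product}
\mu(x)\mu(y)=\mu(J(x,y))\,\mu(J(y,x))
\end{equation}
for $J=F$ and $J=G$, and hence for $J=K$. In particular, $S$ is closed under $F$ and $G$. Let
\[
\Pi=\{c\in Z\mid \mu(x+c)=\mu(x)\text{ for all }x\in M\}.
\]
If $c\in\Pi$, then $f\xi+fc$ has the same distribution as $f\xi$, so $fc\in\Pi$ by independence. In the same way the group $\Pi$ is preserved by $f',g,g'$.

We first show that $fgf'$ is constant on $S$ modulo $\Pi$. Let $b,b'\in f'S$ and $c=fgb-fgb'$. Let $\alpha$ and $\beta$ be the distributions of $f\xi$ and $f'\xi$. For $a\in fM$ we have $G(a+b,a+b')=a+G(b,b')$. By Lemma~\ref{lem-cross}, $fG(b,b')=c$ and $fG(b',b)=-c$. Thus \eqref{eq-product} for $G$ gives
\[
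\alpha(a)^2\,\beta(b)\beta(b')=\alpha(a+c)\,\alpha(a-c)\,\beta(f'G(b,b'))\,\beta(f'G(b',b)).
\]
If $\alpha(a)>0$, it follows that $\alpha(a+jc)>0$ for all integers $j$, and that the periodic sequence $\log\alpha(a+jc)$ has constant second differences. Such a sequence is constant. Hence $\alpha$ is invariant under translation by $c$, and $c\in\Pi$. By symmetry, each map $pqp'$ of Lemma~\ref{lem-cross} is constant on $S$ modulo $\Pi$.

Next, $pqx=qpx+(pqp'x-p'qpx)$ for all $x$. Therefore the elements
\begin{align*}
F(G(x_1,x_2),G(x_3,x_4))&=fgx_1+fg'x_2+f'gx_3+f'g'x_4,\\
G(F(x_1,x_3),F(x_2,x_4))&=gfx_1+g'fx_2+gf'x_3+g'f'x_4
\end{align*}
differ by a sum of four elements $pqp'x_i-p'qpx_i$ of $Z$. For $x_1,\dots,x_4\in S$ this sum is constant modulo $\Pi$, and by Lemma~\ref{lem-cross} it vanishes when the $x_i$ are equal. So $F$ and $G$ induce commuting decomposition operations on the set $S/\Pi$ of $\Pi$-orbits. This set is then a product of four sets, on each of which $F$ and $G$ are projections. By (iii), $H$ and $K$ agree on $S$ modulo $\Pi$, so \eqref{eq-product} holds for $J=H$ and $x,y\in S$. For all other pairs both sides vanish, since $S$ is closed under $H$ and $x=H(H(x,y),H(y,x))$. Summing over $y$ gives
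\[
\mu(x)=\Pr(\xi^+=x^+)\Pr(\xi^-=x^-),
\]
which is the first statement.

For the second, let $\Ent$ denote Shannon entropy. By (ii),
\[
\Ent(\xi^+)\leqslant\Ent(f\xi^+)+\Ent(g'\xi^+),\qquad
\Ent(\xi^+)\leqslant\Ent(f'\xi^+)+\Ent(g\xi^+).
\]
By (i), the pairs $f\xi^+,f'\xi^+$ and $g\xi^+,g'\xi^+$ are independent, so the right-hand sides add up to $2\,\Ent(\xi^+)$. Both inequalities are therefore equalities, and in particular $f\xi^+$ and $g'\xi^+$ are independent. Consequently
\[
0<\Pr(\xi^+=o^+)=[f]^+[g']^+=[g]^+[g']^+=[f]^+[f']^+.
\]
This gives the first two equations. The same argument for $\xi^-$, with $g$ and $g'$ exchanged, gives the other two.
\end{proof}

\section{Finite algebras have refinements up to inert factors}

\begin{theorem}\label{thm-refinement}
Let $X=A\times B=C\times D$ be two direct decompositions of a pointed algebra. Then $X$ has subalgebras $X_1,X_2,X_3,X_4$ such that
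\begin{align*}
A\times X_0\times X_0&\cong A_0\times X_1\times X_2, & C\times X_0\times X_0&\cong C_0\times X_1\times X_3,\\
B\times X_0\times X_0&\cong B_0\times X_3\times X_4, & D\times X_0\times X_0&\cong D_0\times X_2\times X_4.
\end{align*}
\end{theorem}

\begin{proof}
Let $F$ and $G$ be the two decomposition operations. Take $\lambda:X\rightarrow M$ from Proposition~\ref{prop-core} and $H$ from Proposition~\ref{prop-fitting}. Then $M$ is a product of four factors, with projections
\[
\pi_1x=fx^+,\qquad \pi_2x=fx^-,\qquad \pi_3x=f'x^-,\qquad \pi_4x=f'x^+.
\]
Since $H$ is a term in $F$ and $G$, it also defines a homomorphism $X\times X\rightarrow X$. Let $\varepsilon_1,\dots,\varepsilon_4$ be the endomorphisms of $X$ which send $x$ to
\[
H(F(x,0),0),\quad H(0,F(x,0)),\quad H(0,F(0,x)),\quad H(F(0,x),0),
\]
respectively. The element $\lambda\varepsilon_jx$ agrees with $\lambda x$ in coordinate $j$, and with $\lambda 0$ in the other three. Hence $\varepsilon_jx\in X_0$ if and only if $\pi_j\lambda x=\pi_j\lambda 0$. Define subalgebras
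\[
X_i=\bigcap_{j\neq i}\varepsilon_j^{-1}(X_0).
\]

Fix a finite structure $T$ of the signature of $X$, and write $n(Y)=|\Hom(T,Y)|$. Choose $h\in\Hom(T,X)$ uniformly at random, and put $\xi=\lambda h\in M^T$. Since $f\lambda x=f\lambda F(x,0)$, the element $f\xi$ depends only on the component $T\rightarrow A$ of $h$. Similarly $f'\xi$ depends only on the component $T\rightarrow B$. These components are independent, and the same reasoning applies to $G$. So Proposition~\ref{prop-independence} applies to $M^T$. Let $o$ be the value of $\xi$ at the zero homomorphism, and put $p_j=\Pr(\pi_j\xi=\pi_jo)>0$.

The four variables $\pi_j\xi$ are jointly independent, because $\xi^+,\xi^-$ are independent and each of them has independent $f$- and $f'$-components. Hence
\[
n(X_0)=n(X)\,p_1p_2p_3p_4,\qquad n(X_i)=n(X_0)/p_i.
\]
Now $f\lambda x=f\lambda 0$ if and only if $F(x,0)\in X_0=A_0\times B_0$. So $f\xi=fo$ if and only if the component $T\rightarrow A$ of $h$ takes its values in $A_0$. This gives the first of the equations
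\[
\frac{n(A_0)}{n(A)}=p_1p_2,\quad \frac{n(B_0)}{n(B)}=p_3p_4,\quad \frac{n(C_0)}{n(C)}=p_1p_3,\quad \frac{n(D_0)}{n(D)}=p_2p_4.
\]
The second is obtained in the same way. The last two ratios are $[g]^+[g]^-$ and $[g']^+[g']^-$, and have the stated values by Proposition~\ref{prop-independence}. It follows that $n(A)n(X_0)^2=n(A_0)n(X_1)n(X_2)$, and similarly for $B,C,D$. The subalgebras $X_i$ do not depend on $T$, so the result follows from Lov\'asz's theorem.
\end{proof}

\begin{theorem}\label{thm-main}
For every class $\K$, the monoid $\K/{\sim}$ is free commutative, and its identity element consists of the inert members of $\K$.
\end{theorem}

\begin{proof}
The monoid is cancellative by Lov\'asz's theorem. Suppose that $A\times N\cong A_1\times\dots\times A_n\times N'$, where $N,N'$ are inert and no $A_i$ is inert. After choosing a base point, Proposition~\ref{prop-core} gives
\[
|A|\geqslant|A/\sigma_A|=\prod_i|A_i/\sigma_{A_i}|\geqslant 2^n.
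\]
Hence only inert algebras represent invertible elements, and every element is a product of irreducible elements.

If $A\times B\times N\cong C\times D\times N'$ with $N,N'$ inert, choose a base point and apply Theorem~\ref{thm-refinement} to $A\times(B\times N)\cong C\times(D\times N')$. Since cores are inert, we obtain $X_i\in\K$ with
\[
A\sim X_1\times X_2,\qquad C\sim X_1\times X_3,\qquad D\sim X_2\times X_4.
\]
If $A$ represents an irreducible element, then $A\sim X_1$ or $A\sim X_2$. Thus an irreducible element which divides a product divides one of its factors. Together with cancellation, this makes factorization into irreducible elements unique.
\end{proof}

\section{A characterization of unique factorization}\label{sec-characterization}

We now give two ways of removing the inert factors from Theorem~\ref{thm-refinement}.

\begin{remark}\label{rem-euclid}
Suppose that whenever $Q\times B\cong C\times D$ is a direct factor of $X$ and $Q$ is directly indecomposable, $Q$ divides $C$ or $D$. Then $X$ has unique factorization, by induction and cancellation.
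\end{remark}

\begin{proposition}\label{prop-surjective}
Suppose that, for some base point, $X$ has a term operation $t$ which is surjective on $X$ and constant on $X_0$. Then $X$ has unique factorization.
\end{proposition}

\begin{proof}
The hypothesis passes to direct factors. Write $tY$ for the image of $t$ on $Y$. In Theorem~\ref{thm-refinement}, the set $t(A\times X_0\times X_0)=A\times\{0\}\times\{0\}$ is a subalgebra, and the isomorphism carries it onto $\{0\}\times tX_1\times tX_2$. Hence $tX_1$ and $tX_2$ are subalgebras, and $A\cong tX_1\times tX_2$. Likewise $C\cong tX_1\times tX_3$ and $D\cong tX_2\times tX_4$, so Remark~\ref{rem-euclid} applies.
\end{proof}

\begin{example}
Every pointed algebra with trivial core has unique factorization, and hence so does every pointed algebra without non-trivial inert subalgebras. If $x+0=x=0+x$ holds in $X$, then the label $c\mapsto(x\mapsto x+c)$ is injective, so the core is trivial. This recovers the theorem of J\'onsson and Tarski.
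\end{example}

\begin{corollary}
Every algebra with a surjective commutative binary term operation has unique factorization.
\end{corollary}

\begin{proof}
Compose the operation along a complete binary tree of depth $d$, with distinct variables at the leaves. The result is surjective, and is invariant under a transitive group of permutations of its $2^d$ variables. On the core it therefore depends on all of them or on none. For large $d$ it must depend on none.
\end{proof}

Following Tarski, we call a non-trivial $P\in\K$ \emph{prime in $\K$} if, whenever it divides a product of two members of $\K$, it divides one of them. Write $A\approx B$ if $A\times P\cong B\times P'$, where $P$ and $P'$ are products of primes of $\K$. The next lemma is the argument of Nagata's criterion for factorial domains \cite{Nag57}.

\begin{lemma}\label{lem-nagata}
Suppose that $Q\approx Y_1\times Y_2$, $C\approx Y_1\times Y_3$ and $D\approx Y_2\times Y_4$ in $\K$, where $Q$ is directly indecomposable and divides $C\times D$. Then $Q$ divides $C$ or $D$.
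\end{lemma}

\begin{proof}
We may assume that $Q$ is not prime, so that no prime divides it. In $Q\times P\cong Y_1\times Y_2\times P'$, the prime factors of $P'$ can be cancelled one at a time from $P$. The remaining prime factors of $P$ can then be cancelled from $Y_1$ or $Y_2$. Thus $Q\cong Y_1'\times Y_2'$ with $Y_i'$ dividing $Y_i$, and so $Q$ divides, say, $Y_1$. Then $Q\times U\cong C\times P''$ for some $U$ and some product of primes $P''$. Cancelling the prime factors of $P''$ from $U$ shows that $Q$ divides $C$.
\end{proof}

\begin{theorem}\label{thm-criterion}
The following are equivalent for a class $\K$.
\begin{enumerate}[(i)]
\item $\K$ has unique factorization.
\item Every directly indecomposable inert member of $\K$ is prime in $\K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (i), every directly indecomposable member is prime. Under (ii), every core is a product of primes, so (i) follows from Theorem~\ref{thm-refinement}, Lemma~\ref{lem-nagata} and Remark~\ref{rem-euclid}.
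\end{proof}

\section{Unique factorization of finite semigroups}\label{sec-semigroups}

Every finite semigroup has an idempotent, so the preceding results apply to all of them. In this section $S^n$ is the set of products of $n$ elements of $S$, and $S^\infty$ is its value for large $n$. We write $L_n$, $R_n$ and $N_n$ for the left zero, right zero and null semigroups of order $n$.

\begin{lemma}\label{lem-band}
If $S$ is an inert semigroup, then $S^\infty\cong L_m\times R_n$ for some $m,n$.
\end{lemma}

\begin{proof}
Put $I=S^\infty$, so that $I^2=I$. For large $k$, the product $x_1\cdots x_k$ is independent of some $x_i$ with $1<i<k$. Hence $xyz$ is independent of $y$ on $I$. Writing $x=ab$ with $a,b\in I$, we get $x^2=a(ba)b$, and this equals $ab$ because $a$ is itself a product in $I$. So $I$ satisfies $x^2=x$ and $xyz=xz$, and is a rectangular band.
\end{proof}

Bergman \cite{Ber24} showed that no semigroup is prime among all non-empty semigroups, finite or infinite. The situation for finite semigroups is different. The use of multiplicities in the next proof is modelled on \cite{McK71}.

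\begin{proposition}\label{prop-left-zero}
For each prime number $p$, the semigroups $L_p$ and $R_p$ are prime in the class of finite semigroups.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $L_p$. The \emph{components} of $S$ are the classes of the equivalence relation generated by the pairs $(x,xs)$. They are right ideals. The components of $S\times S'$ are the products of components, since $(x,y)(ss,v)=(xs,y)(s,v)$. Write $x\mathrel{\pi}y$ if $sx=sy$ for all $s\in S$. We regard a component as a structure with the unary operations $x\mapsto xs$, for $s\in S$, and with a unary relation for each $\pi$-class of $S$. Its \emph{multiplicity} is the number of components isomorphic to it.

We claim that $L_p$ divides $S$ if and only if $p$ divides all multiplicities. Necessity is clear. For sufficiency, divide the components into groups of $p$ isomorphic ones, and let $U$ be the union of one component from each group. There are maps $\varphi_1,\dots,\varphi_p:U\rightarrow S$, which are isomorphisms on components and whose images partition $S$. Then $\varphi_i(x)\varphi_j(y)=\varphi_i(x)y=\varphi_i(xy)$, so $S\cong U\times L_p$.

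Next we show that if $c\times d$ and $c'\times d'$ are isomorphic components of $S\times S'$ with $|c|=|c'|$, then $c\cong c'$. Choose an idempotent $v\in d$. Retain only the elements $(x,y)$ with $y\mathrel{\pi}v$, and only the multiplications by the elements $(s,v)$. The connected pieces of what remains of $c\times d$ are the sets $c\times Y$, where $Y$ is a non-empty fibre of the idempotent map $y\mapsto yv$ on $\{y\in d\mid y\mathrel{\pi}v\}$. The same holds for $c'\times d'$. So $c\times Y\cong c'\times Y'$ for two such fibres, which we regard as structures with all operations equal to one constant map and all relations full. Since $|Y|=|Y'|$ we have $Y\cong Y'$, and Lov\'asz's theorem gives $c\cong c'$.

Now suppose that $L_p$ divides neither $S$ nor $S'$. Choose components $c$ of $S$ and $d$ of $S'$ of least size among those with multiplicity prime to $p$. The multiplicity of $c\times d$ is the sum of the products of the multiplicities of $c'$ and $d'$, taken over the pairs of isomorphism types with $c'\times d'\cong c\times d$. If $|c'|<|c|$ or $|d'|<|d|$, then the summand is divisible by $p$. Otherwise $|c'|=|c|$ and $|d'|=|d|$, so $c'\cong c$ and $d'\cong d$. Thus the multiplicity of $c\times d$ is prime to $p$, and $L_p$ does not divide $S\times S'$.
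\end{proof}

\begin{theorem}\label{thm-semigroups}
Every finite semigroup $S$ with $S^2=S$ has unique factorization. In particular, every finite regular semigroup has unique factorization.
\end{theorem}

\begin{proof}
The operation $Y\mapsto Y^\infty$ preserves direct products, and fixes every direct factor of $S$. By Lemma~\ref{lem-band} and Proposition~\ref{prop-left-zero}, it turns every inert semigroup into a product of primes. Applying it to the isomorphisms of Theorem~\ref{thm-refinement}, for a direct factor $X$ of $S$, we obtain
\[
A\approx X_1^\infty\times X_2^\infty,\qquad C\approx X_1^\infty\times X_3^\infty,\qquad D\approx X_2^\infty\times X_4^\infty.
\]
The result follows from Lemma~\ref{lem-nagata} and Remark~\ref{rem-euclid}.
\end{proof}

Recall that a \emph{pseudovariety} is a class which is also closed under homomorphic images. One of the counterexamples below uses the identity
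\begin{equation}\label{eq-polynomial}
(1+x)(1+x^2+x^4)=(1+x+x^2)(1+x^3),
\end{equation}
a device which goes back to Nakayama and Hashimoto \cite{NH50}.

\begin{theorem}
A pseudovariety $\K$ of semigroups has unique factorization if and only if at least one of the following holds.
\begin{enumerate}[(i)]
\item $\K$ does not contain $N_2$.
\item $\K$ contains neither $L_2$ nor $R_2$, and all of its nilpotent members are null.
\end{enumerate}
\end{theorem}

\begin{proof}
In any semigroup, write $a\equiv b$ if $as=bs$ and $sa=sb$ for all $s$. The $\equiv$-classes of a product are the products of $\equiv$-classes.

If (i) holds, then the null Rees quotient $S/S^2$ is trivial for every $S\in\K$, and Theorem~\ref{thm-semigroups} applies.

Suppose that (ii) holds. By Lemma~\ref{lem-band}, the inert members of $\K$ are nilpotent, hence null. By Theorem~\ref{thm-criterion} it suffices to show that $N_p$ is prime in $\K$, if it belongs to $\K$. Let $S\in\K$. We first show that each $\equiv$-class contains at most one element of $S^2$.

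The free semigroup $\Phi$ on $x,y$ in the variety generated by $S$ lies in $\K$, so $\Phi/\Phi^3$ is null. Hence $S$ satisfies an identity $xy=w$, with $w$ a word in $x,y$ of length at least $3$. We may assume that $w$ contains the factor $xy$. Otherwise $w=y^ix^j$. If $i,j\geqslant 1$, we replace the factor $yx$ by $x^iy^j$. If $i=0$ or $j=0$, then $xy=xx$ or $xy=yy$ holds in $S$, and we replace such a square by $xy$. Thus $xy=u\,xy\,v$, where by symmetry we may take the word $u$ to be non-empty. Iterating this identity shows that each element of $S^2$ has an idempotent left identity.

Let $a\equiv b$ in $S^2$, with $a=ea$ and $b=fb$ for idempotents $e,f$. Then $a=eb$ and $b=fa$. Choose $n$ such that all $n$-th powers in $S$ are idempotent. The set $\{(ef)^n,(ef)^ne\}$ is a right zero semigroup, and $\{e(fe)^n,(fe)^n\}$ is a left zero semigroup, so $(ef)^n=(fe)^n$. Therefore
\[
a=(ef)^na=(ef)^nb=(fe)^nb=b.
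\]

It follows that $N_p$ divides $S$ if and only if $p$ divides the size of every $\equiv$-class. Indeed, under this condition there is a subset $U\supseteq S^2$ containing one $p$-th of each class. Any bijection $U\times N_p\rightarrow S$ which sends $(x,0)$ to $x$, and $(x,i)$ into the class of $x$, is an isomorphism. The converse is clear. Since sizes of classes multiply, $N_p$ is prime in $\K$.

Now suppose that both (i) and (ii) fail, so that $\K$ contains every $N_m$. If $L_2\in\K$, let $[n_1,\dots,n_k]$ be the subsemigroup $\{(i,j)\mid 0\leqslant j<n_i\}$ of $L_k\times N_m$, with $m$ large. As in \eqref{eq-polynomial},
\[
[1,2]\times[1,4,16]\cong[1,2,4]\times[1,8].
\]
The semigroup $[1,2]$ has order $3$, so it is directly indecomposable. The sizes of the components show that it divides neither factor on the right. The case $R_2\in\K$ is symmetric.

It remains to treat the case where $\K$ contains a nilpotent semigroup which is not null. Passing to a Rees quotient, we obtain $S\in\K$ with $|S^2|=2$ and $S^3=\{0\}$. For $m\geqslant 2$, let $S_m$ be a subset of $S\times N_m$ which contains $S^2\times\{0\}$ and exactly $m$ elements of each $\equiv$-class. It is a subsemigroup, and
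\[
S_2\times N_3\cong S_6\cong S_3\times N_2.
\]
Unique factorization would give $S_2\cong Y\times N_2$. Then $\equiv$ would be trivial on the nilpotent semigroup $Y$. So $Y$ would be trivial and $S_2$ null, which is false.
\end{proof}

\section{Inert algebras obstruct unique factorization}\label{sec-inert}

The next theorem is a converse to the preceding results.

\begin{theorem}\label{thm-inert}
Let $A$ be a pointed inert algebra, and let $\V$ be the variety it generates. The finite members of $\V$ have unique factorization if and only if $\V$ is equivalent to a finite power of the category of pointed sets.
\end{theorem}

Throughout this section, terms are identified when they agree on $A$. Let $\MM$ be the finite monoid of unary terms. For an idempotent $e\in\MM$, let $G_e$ be the group of units of $e\MM e$. For a term $t(x_1,\dots,x_n)$, let $t_l\in\MM$ be obtained by setting all variables but $x_l$ equal to $0$. Since $A$ is abelian, $t$ depends on $x_l$ if and only if $t_l\neq 0$. Composing with the inverse of a unit, we obtain from (T):
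\begin{itemize}
\item[(T$'$)] If $s(x,\bar y)=e\,s(ex,\bar y)$ and $s(-,\bar 0)\in G_e$, then $s$ does not depend on $\bar y$.
\end{itemize}
We use two notions from Kearnes's localization theory \cite{Kea01}. A set $E$ of idempotents \emph{covers} $e$ if $ex=t(e_1u_1x,\dots,e_nu_nx)$ for some term $t$ and some $e_j\in E$, $u_j\in\MM$, where $n\geqslant 0$. We call $e$ \emph{irreducible} if it is not covered by the other idempotents of $e\MM e$. In particular, $0$ is not irreducible.

\begin{lemma}\label{lem-live}
Let $e$ be irreducible, and let $s=e\,s(ex_1,\dots,ex_n)$. Then $s(x,\dots,x)\in G_e$ if and only if $s_l\in G_e$ for some $l$.
\end{lemma}

\begin{proof}
The ``if'' part follows from (T$'$). For the converse, we may assume that $s(x,\dots,x)=ex$. Suppose that no $s_l$ is a unit. Compose $s$ along a complete $n$-ary tree of large depth, with distinct variables at the leaves. Substituting $x$ for the essential variables and $0$ for the others yields $ex$. There are boundedly many essential variables, so the paths leading to them do not branch over some long interval of levels. Over this interval each path acts as a long product of the $s_l$, and therefore factors through an idempotent non-unit of $e\MM e$. These idempotents cover $e$, a contradiction.
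\end{proof}

\begin{lemma}\label{lem-family}
Let $e$ be irreducible. There is a functor $R$ from finite pointed sets to finite members of $\V$, preserving finite products, such that $eR(S)\cong S$ naturally and all non-empty fibres of $e$ on $fR(S)$ have the same size, for each idempotent $f\in\MM$.
\end{lemma}

\begin{proof}
For $c\in e\MM$, put $U(c)=\{u\in\MM e\mid cu\in G_e\}$. Let $R(S)$ be the set of maps $\varphi:e\MM\rightarrow S$ such that $\varphi(c)$ depends only on $U(c)$, and is $0$ when $U(c)=\emptyset$. For a term $t$ and $c\in e\MM$, at most one of the sets $U(ct_l)$ is non-empty, by (T$'$). Put
\[
t(\varphi_1,\dots,\varphi_n)(c)=\varphi_l(ct_l)
\]
for this $l$, and let the value be $0$ if there is none. This defines an element of $R(S)$, since $U(ct_l)=\{u\mid t_lu\in U(c)\}$. Variables act as projections. If $r=t(s^1,\dots,s^n)$, then Lemma~\ref{lem-live}, applied to $ct(s^1_kux_1,\dots,s^n_kux_n)$ for $u\in\MM e$, gives
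\[
U(cr_k)=\bigcup_l U(ct_ls^l_k).
\]
Only the index $l$ with $U(ct_l)\neq\emptyset$ can contribute to the union. So our operations respect composition, and $R(S)\in\V$.

Clearly $R$ preserves products. Each set $U(ce)$ is either $U(e)$ or empty, so $\varphi\mapsto\varphi(e)$ is a bijection $eR(S)\rightarrow S$. Finally, if $S$ is given an abelian group structure with zero $0$, then all terms act on $R(S)$ as additive maps. This gives the statement about fibres.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-inert}]
Under an equivalence with a finite power of pointed sets, a finite algebra corresponds to a tuple of finite sets, since it has finitely many subobjects. Such tuples have unique factorization. Conversely, assume that the finite members of $\V$ have unique factorization.

By induction on $|eA|$, the irreducible idempotents cover every idempotent $e$. Let $E$ be a minimal set of irreducible idempotents which covers the identity. Then $X\mapsto(fX)_{f\in E}$ is an equivalence between $\V$ and the $E$-sorted variety whose operations are the terms $f\,t(f_1x_1,\dots,f_nx_n)$, with $f,f_i\in E$, and whose identities are those holding in $A$. This is because the two algebraic theories have the same idempotent completion (see Chapter~15 of \cite{ARV11}). The equivalence preserves and reflects finiteness, since $X$ embeds as a set in a finite product of its sorts. We work with $E$-sorted algebras from now on.

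Call an operation with values in the sort $f$ \emph{live} if it has the form $gx_l$, with $x_l$ of sort $f$ and $g\in G_f$, and \emph{dead} otherwise. If a composite $t(s^1,\dots,s^n)$ is live, then $t$ is live. Indeed, setting variables equal to $0$ gives $t(u_1x,\dots,u_nx)\in G_f$, so $t_lu_l\in G_f$ for some $l$ by Lemma~\ref{lem-live}. By minimality of $E$, the variable $x_l$ has sort $f$. So $t_l\in G_f$, and (T$'$) applies. Consequently every pointed $G_f$-set $Q$ defines an algebra $N_f(Q)$ which is $Q$ in the sort $f$, is trivial in the other sorts, and has all dead operations equal to $0$.

\emph{Step 1: each $G_f$ is trivial.} Suppose that $|G_f|=n\geqslant 2$. Let $Q_k$ consist of $n$ fixed points and $k-1$ free orbits. Then $Q_2\times Q_2\cong Q_1\times Q_4$. A direct factor of $Q_2$ with non-trivial action contains a free orbit and a fixed point, so it has more than half of the $2n$ elements. Hence $N_f(Q_2)$ is directly indecomposable. Since $1<|Q_1|<|Q_2|$, this contradicts unique factorization.

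Thus the live operations are the projections. For a finite algebra $X$ and a function $w$ from $fX$ to the positive integers, let $X(w)$ be the subalgebra of $X\times N_f(\{0,\dots,\max w\})$ whose sort $f$ is $\{(y,i)\mid i<w(y)\}$ and whose other sorts are those of $X$. Then
\[
X(w)\times X'(w')\cong(X\times X')(w''),\qquad\text{where } w''(y,y')=w(y)w'(y').
\]

\emph{Step 2: the only idempotents of $f\MM f$ are $0$ and $f$.} Otherwise choose another idempotent $e\in f\MM f$ with $|eA|$ least. It is irreducible and dead. Take $R$ from Lemma~\ref{lem-family}. For $S=\{0,\dots,k\}$, identify $eR(S)$ with $S$, and let $[n_0,\dots,n_k]$ be $R(S)(w)$, where $w(y)=n_{ey}$. The non-empty fibres of $e$ on its sort $f$ have sizes proportional to $n_0,\dots,n_k$. As in \eqref{eq-polynomial},
\[
[1,2]\times[1,4,16]\cong[1,2,4]\times[1,8].
\]
Hence $[1,2]\cong Y\times Y'$, where $Y$ divides $[1,2,4]$ and $Y'$ divides $[1,8]$. The number of fibres in $Y$ divides both $2$ and $3$, so it is $1$. Then $Y'$ has two fibres, whose sizes must be in the ratio $1:2$ and also in the ratio $1:8$. This is impossible.

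\emph{Step 3: every dead operation is $0$.} Otherwise there is a non-zero dead unary operation, since a non-zero term $t$ has some $t_l\neq 0$. A long composite of dead unary operations passes through some sort many times. It therefore factors through an idempotent non-unit, and vanishes by Step~2. So there is a dead unary $d\neq 0$, with values in some sort $f$, such that $d'd=0$ for every dead unary $d'$ defined on that sort.

Call two elements of sort $f$ \emph{interchangeable} if replacing one by the other as an argument never changes the value of a dead operation. This equivalence relation is computed factor by factor in a product. If $t(x,\bar z)$ is dead, then $t(dy,\bar 0)=0$, so $t(dy,\bar z)$ does not depend on $y$. Hence, in every member of $\V$, all values of $d$ are interchangeable with $0$.

The isomorphism type of $A(w)$ depends only on the sums of $w$ over the interchangeability classes of $fA$, since any bijection which fixes $A$ and respects these classes is an isomorphism. For $m\geqslant|fA|$, let $A_m$ be $A(w)$ with all these sums equal to $m$. Let $P_m=N_f(\{0,\dots,m-1\})$. For distinct primes $p,q\geqslant|fA|$ we have $A_p\times P_q\cong A_q\times P_p$, so unique factorization gives $A_p\cong Y\times P_p$. The class of $0$ has $p$ elements both in $A_p$ and in $P_p$, so it is trivial in $Y$. Thus $d$ vanishes on $Y$ and on $P_p$, and hence on the subalgebra $A$ of $A_p$. This is a contradiction.

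Every operation between the sorts is therefore a projection or $0$, and $\V$ is equivalent to the category of $E$-indexed families of pointed sets.
\end{proof}

\section{Concluding remarks}

The one-element subalgebra is used to define the core and to ensure that homomorphism counts are positive. Without it even cancellation can fail, and we have not treated that case. Nor have we treated relational structures. Our results also do not replace the theorems of Birkhoff--Ore and J\'onsson for a single algebra, whose hypotheses allow a non-trivial core.

Theorem~\ref{thm-inert} determines which inert algebras can occur in a pointed pseudovariety with unique factorization. By Theorem~\ref{thm-criterion}, all that remains in any given case is to decide whether their indecomposable factors are prime, as was done for semigroups in Section~\ref{sec-semigroups}. We do not know whether this is algorithmically decidable for the pseudovariety generated by a given finite algebra. We also do not know whether ``inert'' can be replaced by ``strongly abelian'' in Theorem~\ref{thm-main}.

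\end{document}
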